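\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\ins}{\mathit{insert}}
\newcommand{\dmin}{\mathit{delete\_min}}
\newcommand{\fmin}{\mathit{find\_min}}
\newcommand{\select}{\mathit{select}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\Old}{\mathit{Old}}
\newcommand{\New}{\mathit{New}}
\newcommand{\bq}{\mathbf{q}}

\title{Tight Bounds for Fully Retroactive Priority Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fully retroactive priority queue allows one to add or cancel insertions and
delete-min operations anywhere in its history, and to ask for the minimum at any
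time. For $n$ operations, the best known solution takes $\Order(\log^2 n)$
amortized time per update and $\Order(\log^2 n\log\log n)$ time per query. It has
been open whether $\Order(\log n)$ time is possible, as it is for ordinary and
for partially retroactive queues. We show that it is not, and determine the
complexity of the problem: with words, keys and times of $\Theta(\log n)$ bits,
the optimal expected amortized time per operation is
$\Theta((\log n/\log\log n)^2)$. The lower bound is unconditional, and applies to
the query time whenever updates take polylogarithmic time.

We read the history of the queue as a family of parenthesis sequences, one per
threshold on the keys. The range min-max trees of all these sequences can be
stored as a single tree whose summaries are sets, and an update alters each set
by at most one element. The same structure finds the $k$-th smallest key at any
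time.
\end{abstract}

\section{Introduction}

A priority queue stores a set of keys under the operations $\ins(x)$ and $\dmin$,
and reports the smallest key. A binary heap does this in logarithmic time, but
it cannot correct a past mistake. Demaine, Iacono and Langerman~\cite{DIL07}
introduced \emph{retroactive} data structures for this purpose. Here the
operations are placed on a \emph{timeline}, and an \emph{update} adds an
operation to the timeline or removes one from it. The structure is
\emph{partially} retroactive if queries refer to the end of the timeline, and
\emph{fully} retroactive if they may refer to any time.

Priority queues are a central example in this area, because one update can change
the key removed by every later $\dmin$. In spite of this, partial retroactivity
costs only $\Order(\log n)$ time per operation~\cite{DIL07}, where $n$ bounds the
number of operations.\footnote{Logarithms are binary, $[n]=\{0,\ldots,n-1\}$, and
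$n$ is assumed to be sufficiently large.} For full retroactivity the first bound
was $\Order(\sqrt n\log n)$~\cite{DIL07}. Demaine, Kaler, Liu, Sidford and
Yedidia~\cite{DKLSY15} reduced it to $\Order(\log^2 n)$ amortized time per update
and $\Order(\log^2 n\log\log n)$ time per query. Castro and de
Freitas~\cite{CF25} recently obtained $\Order(\log n)$ time for monotonic queues,
whose keys leave in increasing order. They state as open whether general queues
can reach this bound, or whether full retroactivity is inherently slower than
partial retroactivity.

In this paper we answer that question. Our starting point is the \emph{range
min-max tree} of Navarro and Sadakane~\cite{NS14}, which reduces navigation in a
succinct tree to computing the total and the extreme excess over ranges of a
parenthesis sequence.

\subsection{Our contributions}

Operations occur at distinct integer times and insert distinct integer keys. A
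$\dmin$ on an empty queue does nothing. We write $Q_t$ for the content of the
queue after all the operations with time less than $t$.

\paragraph{\em Upper bound.}
We improve both the update time and the query time.

\begin{theorem}\label{th:upper}
On a word RAM with words, keys and times of $\Theta(\log n)$ bits, there is a
fully retroactive priority queue that supports the operations of
Table~\ref{tab:ops}, with $\Order(\log^{1.9}n)$ expected amortized time per update
and $\Order((\log n/\log\log n)^2)$ expected time per query. Its answers are always
correct. It uses $\Order(n\log^{1.9}n)$ words, and universal tables built in
$o(n)$ time.
\end{theorem}

\paragraph{\em Lower bound.}
The query time is optimal for every polylogarithmic update time.

\begin{theorem}\label{th:lower}
Consider a zero-error randomized fully retroactive priority queue, with keys and
times in $[n]$, in the cell-probe model with cells of $w\ge\log n$ bits. Let
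$t_u,t_q\ge1$. Suppose that every sequence of $u$ updates and $q$ queries $\fmin$
that starts from the empty timeline, with $u+q\le n$, takes at most $ut_u+qt_q$
probes in expectation. Then
\[ t_q=\Omega\left(\left(\frac{\log n}{\log(wt_u)}\right)^2\right). \]
This holds even if no $\dmin$ ever meets an empty queue.
\end{theorem}

To our knowledge, no superlogarithmic lower bound was known for this problem.
Together the two theorems give its complexity.

\begin{corollary}
With words, keys and times of $\Theta(\log n)$ bits, the optimal expected
amortized time per operation of a zero-error fully retroactive priority queue is
$\Theta((\log n/\log\log n)^2)$. In particular, full retroactivity is slower than
partial retroactivity by a factor $\Omega(\log n/(\log\log n)^2)$.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
operation & description & expected time\\ \hline
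$\mathit{add}(t,o)$ & place operation $o$, an $\ins$ or a $\dmin$, at time $t$
  & $\Order(\log^{1.9}n)$ amortized\\
$\mathit{remove}(t)$ & cancel the operation at time $t$
  & $\Order(\log^{1.9}n)$ amortized\\ \hline
$\fmin(t)$ & smallest key of $Q_t$ & $\Order((\log n/\log\log n)^2)$\\
$\select(t,k)$ & $k$-th smallest key of $Q_t$ & $\Order((\log n/\log\log n)^2)$\\
$\rank(t,y)$ & number of keys of $Q_t$ smaller than $y$
  & $\Order((\log n/\log\log n)^2)$\\ \hline
\end{tabular}
\caption{Updates and queries of Theorem~\ref{th:upper}.}
\label{tab:ops}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} covers earlier work and tools.
Section~\ref{sec:concepts} translates priority queues into parentheses.
Sections~\ref{sec:simple} and~\ref{sec:faster} prove Theorem~\ref{th:upper}, and
Sections~\ref{sec:reduction} and~\ref{sec:lower} prove Theorem~\ref{th:lower}.
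Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Range min-max trees}

The \emph{excess} of a parenthesis sequence is the number of opening parentheses
minus the number of closing ones. A range min-max tree~\cite{NS14} is a balanced
tree over the sequence, in which each node stores the excess of its range and the
minimum and maximum excess of the prefixes of that range. In the faster dynamic
version, nodes have polylogarithmic arity and keep values accumulated over
siblings, so a query visits $\Order(\log n/\log\log n)$ nodes. We use this layout,
and need only the minima.

\subsection{Retroactive priority queues}

The partially retroactive queue of~\cite{DIL07} rests on the fact that an update
changes the final content by one key. It finds that key with the help of a tree
of prefix sums. The fully retroactive queue of~\cite{DKLSY15} keeps such a
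structure at each node of a binary tree over time, and answers a query by fusing
$\Order(\log n)$ of them. Lemmas~\ref{lem:fuse} and~\ref{lem:one} below are
versions of their fusion rule and of the one-key property. Chen et
al.~\cite{CDGWXY18} separate partial from full retroactivity for other problems,
under complexity conjectures.

\subsection{Tools on the word RAM}

We use hash tables with constant expected amortized time per update and constant
expected time per lookup. We also use exponential search trees~\cite{AT07}, which
maintain up to $n$ integers in linear space under insertions, deletions and
predecessor and successor searches, in $\Order(\sqrt{\log n})$ time each. Any
easily computed function of $o(\log n)$ bits can be read from a universal table of
size $n^{o(1)}$.

We borrow three further ideas. Buffers of updates packed into a word come from
Chan and P\u{a}tra\c{s}cu~\cite{CP10}. Guiding a search by the packed leading bits
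of counters comes from the range median structure of Brodal et al.~\cite{BGJS11}.
Examining candidates in random order comes from Chan~\cite{Cha99}.

\subsection{Cell-probe lower bounds}

In the cell-probe model, memory consists of $w$-bit cells with $w$-bit addresses,
and only accesses to cells are counted. Larsen~\cite{Lar12} combined the epochs of
Fredman and Saks~\cite{FS89} with cell sampling~\cite{PTW10} to prove
$\Omega((\log n/\log\log n)^2)$ for weighted range counting in the plane. Larsen,
Weinstein and Yu~\cite{LWY20} proved $\widetilde\Omega(\log^{3/2}n)$ for range
parity and range selection, with worst-case updates. Ko~\cite{Ko26a,Ko26b} reached
$\Omega((\log n/\log\log n)^2)$ for Boolean multiphase problems.

Our reduction leads to a form of range parity in which updates come in large
rounds and are amortized. None of these theorems gives the bound we need for it,
so Section~\ref{sec:lower} proves that auxiliary statement in full. The hard
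instance is the butterfly of P\u{a}tra\c{s}cu~\cite{Pat11}, drawn as rectangles.
From~\cite{LWY20} we take the use of the joint parity of many disjoint paths, and
the use of low-degree polynomials when a simulation cannot be verified. Cells are
classified by how often they are probed, as in~\cite{PTW10}.
Lemma~\ref{lem:container} is a simple fingerprint argument in the style of the
container method~\cite{BMS15,ST15}.

\section{Fundamental concepts}\label{sec:concepts}

For a set $X$ of keys, let $X[y]=|\{x\in X: x<y\}|$. This function determines $X$.

\begin{definition}
For an interval $I$ of times, $K(I)$ is the set of keys inserted during $I$, and
$D(I)$ is the number of $\dmin$ operations in $I$. The set $S(I)$ of
\emph{survivors} is the result of running the operations of $I$ on an empty queue.
\end{definition}

Fix a threshold $y$. Write an opening parenthesis for each insertion of a key
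smaller than $y$, a closing parenthesis for each $\dmin$, and nothing for the
other insertions. The sequence obtained from $I$ has excess
$e_y(I)=K(I)[y]-D(I)$. Let $m_y(I)\le0$ be the minimum excess of its prefixes,
including the empty one. These are the values that a range min-max tree stores
for $I$.

\begin{lemma}\label{lem:excess}
We have $S(I)[y]=e_y(I)-m_y(I)$. If the operations of $I$ turn a queue with
content $X$ into one with content $X'$, then
\[ X'[y]=\max\bigl(X[y]+e_y(I),\ S(I)[y]\bigr). \]
\end{lemma}

\begin{proof}
Let $c$ be the number of keys smaller than $y$ in the queue. An opening
parenthesis increments $c$. A closing one replaces $c$ by $\max(c-1,0)$, since
$\dmin$ removes such a key whenever there is one. Other insertions leave $c$
unchanged. This is Lindley's recursion~\cite{Lin52}.

We claim that $c=\max(X[y]+e,\,e-m)$ after a prefix with excess $e$ and minimum
$m$. This holds initially, and an opening parenthesis adds 1 to both sides. A
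closing one turns $c$ into $\max(X[y]+e-1,\,e-1-m,\,0)$, and the larger of the
last two terms is $(e-1)-\min(m,e-1)$, as required. Taking $X=\emptyset$ gives the
first statement, and the second follows.
\end{proof}

Thus the two sets $K(I)$ and $S(I)$ and the number $D(I)$ encode the range
min-max values of $I$ for all thresholds at once. Applying Lemma~\ref{lem:excess}
repeatedly gives our query formula.

\begin{lemma}\label{lem:query}
Let $[0,t)$ be the concatenation of the possibly empty intervals $I_1,\ldots,I_h$.
Then $Q_t[y]=\max_{1\le j\le h}F_j(y)$, where
\[ F_j(y)=S(I_j)[y]+\sum_{i>j}\bigl(K(I_i)[y]-D(I_i)\bigr). \]
Each $F_j$ is nondecreasing.
\end{lemma}

\begin{example}
Take $\ins(5)$, $\ins(2)$, $\dmin$, $\ins(7)$, $\dmin$, $\ins(3)$. For $y=3$ the
sequence is {\tt ())}, with $e-m=0$. For $y=4$ it is {\tt ())(}, with $e-m=1$. So
the minimum at the end is $3$.
\end{example}

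The next two lemmas let us maintain the survivors.

\begin{lemma}\label{lem:fuse}
Let $I$ be $I'$ followed by $I''$, and let $Z=S(I')\cup(K(I'')\setminus S(I''))$.
Let $Z^-$ consist of the $\min(|Z|,D(I''))$ smallest keys of $Z$, and let
$Z^+=Z\setminus Z^-$. Then $S(I)=S(I'')\cup Z^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:excess} with $X=S(I')$, for every $y$ we have
\[ S(I)[y]=S(I'')[y]+\max(Z[y]-D(I''),0)=S(I'')[y]+Z^+[y].\qedhere \]
\end{proof}

\begin{lemma}\label{lem:one}
Adding or removing one operation in $I$ changes $S(I)$ by at most one insertion
or one deletion of a key.
\end{lemma}

\begin{proof}
Compare the executions with and without the operation. Just after it, their
contents are equal or have the form $X$ and $X\cup\{x\}$. An insertion preserves
this form. A $\dmin$ makes the contents equal if $X=\emptyset$. Otherwise it
removes $\min X$ from the smaller one, and the extra key becomes $\max(x,\min X)$.
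\end{proof}

\section{A range min-max tree for all thresholds}\label{sec:simple}

Let $b$ be the largest power of two not exceeding $\log^{1/10}n$, and let
$g=\lfloor(\log n)/(3b)\rfloor$. Choose $h=\Theta(\log n/\log\log n)$ so that
$U=b^h$ exceeds all keys, times and query arguments. A \emph{block} of depth $i$
is a set of all the integers in $[U]$ with given first $i$ digits in base $b$. A
block $v$ of depth less than $h$ has $b$ children, delimited by its
\emph{boundaries} $y_0<\cdots<y_b$. We write $X_v[c]=X[y_c]-X[y_0]$.

\subsection{Representing the sets}

An update will touch $\Order(hb)$ sets, so we cannot afford a root-to-leaf
traversal in each of them.

\begin{lemma}\label{lem:set}
A set $X\subseteq[U]$ can be maintained under insertions and deletions in
$\Order(h/b^2)$ expected amortized time, with the following access. A cursor can be
placed on the root block, or moved from a block to any child, in constant expected
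time. When it is on a block $v$ of depth less than $h$, it gives in constant time:
\begin{enumerate}
\item the value $X_v[c]$, for any $c$;
\item for any multiple $s$ of $g$ with $0\le s\le\log U$ and $X_v[b]<2^{s+2g}$, a
word with $b$ fields of $3g$ bits holding integers $0\le a_1\le\cdots\le a_b$.
They satisfy $|2^sa_c-X_v[c]|\le2^{s+1}$, and $a_c=X_v[c]$ if $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each block has a buffer and $b$ counters. For each of the $\Order(b)$ values of $s$
it also has a word containing its counters divided by $2^s$, rounded down and
reduced modulo $2^{3g}$. Blocks are kept in a hash table. An absent block has an
empty buffer and zero counters.

Divide the depths $0,\ldots,h-1$ into \emph{bands} of $b^2$ consecutive depths,
the last possibly shorter. An update of a key $x$ creates one \emph{record} per
band, consisting of a sign and the digits of $x$ that lead through the band. The
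record is appended to the buffer of the topmost block of the band that
contains $x$.

A buffer with at least $b^4$ records is flushed. All its records are applied to
the counters of the block, and the packed words are rebuilt. The records then move
to the buffers of the appropriate children, which are flushed in turn if
necessary. At the last depth of a band they are discarded instead.

Between updates every buffer holds fewer than $b^4$ records, so during a cascade
of flushes none holds more than $b^6$. A list of $b^6$ records takes
$\Order(b^8\log b)=o(\log n)$ bits. Universal tables can therefore concatenate,
filter and count such lists in constant time. A flush costs $\Order(b^2)$ and
handles at least $b^4$ records. The $\lceil h/b^2\rceil$ records of an update take
part in at most $h$ flushes in total. This gives the update time.

The cursor carries the \emph{pending} records of $v$: those for keys in $v$ that
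wait in the buffer of $v$ or of an ancestor in the same band. There are fewer than
$b^6$. To move to a child, we filter this list and append the buffer of the child.
If the child begins a band, we take its buffer alone. The counters corrected by
the pending records give item~1.

Since a flush empties its buffer, the records applied at $v$ are always the oldest
ones for keys in $v$. So the counters are the values $X_v[c]$ of some earlier
moment. They are nonnegative, nondecreasing in $c$, and within $b^6\le2^g$ of the
current values. This gives item~2 for $s>0$; the condition on $X_v[b]$ ensures that
the reduction modulo $2^{3g}$ has no effect. For $s=0$, tables give the packed
counts of the pending insertions and of the pending deletions. We add the former
to the stored word and subtract the latter.
\end{proof}

\subsection{The tree and its updates}

We now use the blocks as a tree over time. For each block $v$ of times with
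boundaries $y_0,\ldots,y_b$, and each $1\le c\le b$, call $I=[y_0,y_c)$ a
\emph{segment}. It is the concatenation of $I'=[y_0,y_{c-1})$ and
$I''=[y_{c-1},y_c)$. Here $I'$ is a segment or is empty, and $I''$ is a segment or
a single time.

For each segment that has ever contained an operation we store $D(I)$, and the sets
$K(I)$ and $S(I)$ as in Lemma~\ref{lem:set}. We store the sets $Z^-$ and $Z^+$ of
Lemma~\ref{lem:fuse} in exponential search trees. Hash tables give access to the
segments, to the operation at a given time, and to membership in all the sets.

An update lies in at most $hb$ segments. We process them bottom-up, and by
increasing $c$ within a block. When we reach $I$, the net changes in $I'$ and $I''$
are known. By Lemma~\ref{lem:one} they involve $\Order(1)$ keys, and $D(I'')$ has
changed by at most 1. We apply the changes to $Z$, keeping $Z^-$ below $Z^+$. We
then move $\Order(1)$ extreme keys between $Z^-$ and $Z^+$ to restore the size of
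$Z^-$. Lemma~\ref{lem:fuse} now gives the net change in $S(I)$.

The amortized cost is $\Order(\sqrt{\log n}+h/b^2)=\Order(h/b^2)$ per segment, and
$\Order(h^2/b)=\Order(\log^{1.9}n)$ per update. The same quantity bounds the
amortized number of words allocated.

\subsection{Evaluating the queue at a threshold}

The interval $[0,t)$ is a concatenation $I_1\cdots I_h$, where $I_j$ is a segment or
is empty, and is determined by the first $j$ digits of $t$. A query keeps cursors
for the $2h$ sets $K(I_j)$ and $S(I_j)$, all on the same block $v$ of keys. It also
keeps $X[y_0]$ for each of these sets $X$. Moving everything to a child of $v$ takes
$\Order(h)$ expected time.

An \emph{evaluation} at a boundary $y_c$ of $v$ computes $F_1(y_c),\ldots,F_h(y_c)$
and their maximum $Q_t[y_c]$. By suffix sums it takes $\Order(h)$ time. We answer
$\rank(t,y)$ in $\Order(h^2)$ expected time by following the digits of $y$.

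\section{A faster search}\label{sec:faster}

Consider $\select(t,k)$, of which $\fmin$ is the case $k=1$. One evaluation at $U$
tells whether $k\le|Q_t|$. If so, we descend through the blocks of keys with the
invariant
\[ Q_t[y_0]<k\le Q_t[y_b]. \]
The block reached at depth $h$ consists of the answer. A binary search among the
children would cost $\Order(\log b)$ evaluations per level. We now reduce this to a
constant on average.

\subsection{Following a pivot}

Packed words can be added cheaply, but $Q_t[\cdot]$ is a maximum of $h$ sums, which
may vary on very different scales. We follow just one of the sums, and check its
prediction.

Call $j$ \emph{live} if $F_j(y_b)\ge k$. There is always a live index, and the set
of live indices can only shrink as we descend. At the start of the query we draw a
random permutation of $1,\ldots,h$. The \emph{pivot} $p$ is the first live index in
that order. One step of the descent is as follows.

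\begin{enumerate}
\item Evaluate at $y_0$ and $y_b$. Find $p$ and $V=F_p(y_b)-F_p(y_0)$, so that
$1\le V\le U$. Let $s\ge0$ be the least multiple of $g$ with $V<2^{s+2g}$.

\item Add the words of Lemma~\ref{lem:set} at scale $s$ for $S(I_p)$ and for all
$K(I_i)$ with $i>p$. These sets have $V$ keys in $v$ altogether, so each field of the
sum is at most $2^{2g}+2h<2^{3g}$. Let $f_c$ be $F_p(y_0)$ plus $2^s$ times field
$c$, and let $f_0=F_p(y_0)$. The $f_c$ are nondecreasing and
$|f_c-F_p(y_c)|\le\eta$, where $\eta=2^{s+1}h$ if $s>0$ and $\eta=0$ if $s=0$.

\item Call $c$ \emph{doubtful} if $k-\eta\le f_c<k+\eta$. For every other $c$ we
know whether $F_p(y_c)\ge k$. The doubtful values, if any, form an interval
$[c_1,c_2]$; evaluate at $y_{c_1}$ and $y_{c_2}$. If
$F_p(y_{c_1})<k\le F_p(y_{c_2})$, go to step~5. Otherwise monotonicity settles all
the doubtful values.

\item We now know the $c$ with $F_p(y_c)<k\le F_p(y_{c+1})$. Evaluate at $y_c$. If
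$Q_t[y_c]<k$, descend to $[y_c,y_{c+1})$ and finish the step.

\item Evaluate at all the boundaries, and descend to the child that satisfies the
invariant.
\end{enumerate}

Step~4 preserves the invariant because $Q_t[y_{c+1}]\ge F_p(y_{c+1})$. Steps~1--4
take $\Order(h+b)=\Order(h)$ time. We call the step \emph{slow} if it reaches
step~5, which takes $\Order(hb)$ time.

\begin{lemma}\label{lem:slow}
The expected number of slow steps in a query is $\Order(b\log h)$.
\end{lemma}

\begin{proof}
If the test in step~4 fails, the next block ends at or before $y_c$, and $p$ ceases
to be live.

If we leave from step~3, then $s>0$, so $V\ge2^{s+g}$. The next block ends at or
before $y_{c_2}$. If it ends at or before $y_{c_1}$, then $p$ ceases to be live.
Otherwise it lies within $[y_{c_1},y_{c_2})$, and the next value of $V$ is at most
\[ F_p(y_{c_2})-F_p(y_{c_1})\le4\eta\le8hV/2^g\le V/2^{g/2}. \]
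While $p$ remains the pivot, $V$ never grows and stays in $[1,U]$. Hence each pivot
accounts for $\Order(1+(\log U)/g)=\Order(b)$ slow steps.

The blocks visited are the ancestors of the answer, so the sequence of live sets
does not depend on the permutation. Sort the indices by decreasing time spent live,
breaking ties in a fixed way. The $i$-th can become the pivot only if it precedes
the previous $i-1$ in the permutation, which has probability $1/i$. So the expected
number of pivots is $\Order(\log h)$.
\end{proof}

\subsection{The final result}

A query takes $\Order(h^2+hb^2\log h)=\Order(h^2)$ expected time. This proves
Theorem~\ref{th:upper}.

If keys and times come from arbitrary ordered sets, we can give them
order-preserving labels of $\Order(\log n)$ bits, with $\Order(\log n)$ amortized
relabelings per insertion~\cite{BCDFZ02}. We remove the relabeled operations and add
them again, and translate arguments with balanced search trees. The query time is
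unchanged, and the update time becomes $\Order(\log^{2.9}n)$.

\section{From priority queues to range parity}\label{sec:reduction}

A query $\fmin(t)$ has a single argument, while the problems known to be this hard
have two. We obtain the second argument from Lemma~\ref{lem:excess}: keys that are
smaller than all others, inserted at the start, raise the excess at every threshold
and every later time. Changing their number takes many updates, so we share each
change among many small instances and remember the intermediate memory states. The
result is the following object.

\begin{definition}
Let $M=\gamma^8$ for an integer $\gamma\ge2$. The input is an $M\times M$ grid of
bits, initially zero. A \emph{round} flips at most $\sqrt M$ bits, and a
\emph{history} is a sequence of at most $M^2$ rounds. A \emph{parity scheme} uses a
random seed to assign a memory to each history, and a decision tree over memory
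cells to each point $q\in[M]^2$. On the memory of any nonempty history, the tree of
$q$ outputs the parity of the bits at the points that are at most $q$ in both
coordinates.

The scheme has \emph{query cost} $\tau$ if this takes at most $\tau$ expected probes,
for every such history and every $q$. It has \emph{change cost} $\sigma$ if, for
every history, the expected total number of cell changes between the memories of
consecutive prefixes is at most $\sigma M^{5/2}$.
\end{definition}

Fix a queue as in Theorem~\ref{th:lower}, and suppose that $t_u\le M\le n^{1/4}$.

\subsection{Tiles}

Write coordinates with eight digits in base $\gamma$. We have $x\le x'$ if and only
if, for some $i$, the two agree on the first $i-1$ digits and the $i$-th digit of $x$
is smaller (or, for $i=8$, not larger). This $i$ is unique.

For each pair of digit strings of lengths at most 7 we keep a $\gamma\times\gamma$
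binary matrix $T$, called a \emph{tile}. For $1\le a,c\le\gamma$, the entry $T[a,c]$
is the parity of the bits whose coordinates begin with those strings followed by
the digits $a-1$ and $c-1$. There are $\Order(M^2/\gamma^2)$ tiles. Flipping a bit
flips 64 entries. The answer to a query is the parity of the sum of at most 64
values of the form
\[ T(\alpha,\beta)=\sum_{a\le\alpha,\ c\le\beta}T[a,c],
   \qquad 1\le\alpha,\beta\le\gamma. \]

\subsection{The timeline}

Let $\Gamma=\gamma^2+1$. The tiles occupy consecutive ranges of times and of keys,
with later tiles having larger keys. In \emph{decreasing} order, the keys of a tile
are: one key for each entry $T[\cdot,1]$, then $\Gamma$ keys called \emph{ruler}~1,
then one key for each entry $T[\cdot,2]$, then ruler~2, and so on up to ruler
$\gamma$.

Each key $x$ has a \emph{slot} of two consecutive times. A slot is either empty or
holds $\ins(x)$ followed by $\dmin$. In a tile the slots of the rulers come first,
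and are always full. The slots of the entries follow by increasing $a$, and the slot
of $T[a,c]$ is full exactly when $T[a,c]=1$. We add the insertion of a slot before
its $\dmin$ and remove them in the opposite order, so no $\dmin$ meets an empty
queue.

Before all the tiles we reserve $\gamma\Gamma$ times for insertions of \emph{dummy}
keys, which are smaller than all others. In total we use $\Order(M^2\gamma)\le n$
keys and times.

\begin{lemma}\label{lem:ruler}
If $\beta\Gamma$ dummies are inserted, then $\fmin$ just after the slots of the
entries of $T$ with $a\le\alpha$ determines $T(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By induction, after each slot the queue holds the $\beta\Gamma$ largest keys
inserted so far. At the time in question, all of ruler $\beta$ has been inserted,
together with exactly $(\beta-1)\Gamma+T(\alpha,\beta)$ larger keys. Since
$T(\alpha,\beta)<\Gamma$, the minimum of the queue is the
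$(\Gamma-T(\alpha,\beta))$-th largest key of ruler $\beta$.
\end{proof}

\subsection{Sweeps and snapshots}

We turn a history into a sequence of operations that does not depend on the random
choices of the queue. First we fill the rulers. For each round we update the tiles,
with at most $128\sqrt M$ updates, and then perform $\gamma$ \emph{sweeps}. A sweep
adds all the dummies one by one and then removes them. The sweeps of a round take
$2\gamma^2\Gamma\le4\sqrt M$ updates. So the total number of updates is
$u=\Order(M^{5/2})$.

To deal with amortized queries, we do the following after each update. While there
is a query whose expected cost, if appended now, exceeds $2t_q$, we append the first
such query. For a prefix of length at most $n$ with $u'$ updates and $q'$ queries,
we get $2t_qq'\le u't_u+q't_q$, that is, $q't_q\le u't_u$. As $u(1+t_u)<n$, the
sequence never reaches length $n$, and the process ends. Its total expected cost is
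at most $2ut_u$. After an update and its appended queries, every query has expected
cost at most $2t_q$.

In each round, choose the sweep of smallest expected cost. Its \emph{snapshot}
$\beta$ is the memory after the addition of dummy number $\beta\Gamma$ and the
queries appended to it. The memory of the scheme after this round has two parts. The
\emph{base} is the memory of the queue at the end of the chosen sweep. In addition,
for each $\beta$ and address $z$ there is a cell $(\beta,z)$. It holds the content of
$z$ in snapshot $\beta$ if this differs from the base, and is blank otherwise. For
the empty history, the base is the memory after filling the rulers and all other
cells are blank.

A decision tree simulates a probe to a snapshot with two probes, and remembers any
writes itself. The seed supplies independent coins for each position in the sequence
and for the simulated queries. By Lemma~\ref{lem:ruler}, the query cost is at most
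$64\cdot2\cdot2t_q$.

The total number of changes to the base is at most the total number of probes of the
queue. The number of nonblank cells $(\beta,z)$ in a round is at most $\gamma$ times
the cost of the chosen sweep. In expectation this is at most the expected cost of the
round. Each such cell is charged one change when it is set and one when it is erased.
So the expected number of changes is at most $6ut_u$, and we obtain the following.

\begin{lemma}\label{lem:reduction}
If $t_u\le M\le n^{1/4}$, the queue of Theorem~\ref{th:lower} yields a parity scheme
with query cost $256t_q$, change cost $\Order(t_u)$, and addresses and cells of
$\Order(w)$ bits.
\end{lemma}

\section{A lower bound for parity schemes}\label{sec:lower}

Let $\theta$ be a sufficiently large power of two, let $B=\theta^{20}$, and let
$M=B^\Delta$ with $\Delta\le\theta$. Coordinates are now strings of $\Delta$ digits
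in base $B$. The \emph{box} $(\alpha,\beta)$ is the set of points whose coordinates
begin with the strings $\alpha$ and $\beta$.

Until Section~\ref{sec:final} we fix a multiple $d$ of 500 with
$2000\le d\le\Delta$, and put
\[ N=B^d,\qquad J=dN/500,\qquad\text{so that}\quad N\le J\le\theta N. \]
Let $E_d$ be the set of the $dBN$ boxes with $|\alpha|,|\beta|\ge1$ and
$|\alpha|+|\beta|=d+1$. For $x\in\{0,1\}^{E_d}$, let $\chi_q(x)$ be $-1$ raised to
the sum of $x$ over the boxes that contain $q$.

Suppose that each $q\in[M]^2$ has a decision tree of depth at most $\theta$ with
outputs $\pm1$. We may assume that no path probes a cell twice. Suppose also that an
address and a content together take at most $\theta$ bits. The \emph{popularity} of a
cell in a memory is the fraction of the trees that probe it when run on that memory.
Fix a memory $\Old$.

\begin{definition}\label{def:easy}
An input $x$ is \emph{easy} if there is a memory $\New$ such that:
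\begin{enumerate}
\item on $\New$, the tree of every $q$ outputs $\chi_q(x)$;
\item $\New$ differs from $\Old$ in at most $\theta^4BN$ cells;
\item the popularities in $\New$ that lie in $[1/(NB^5),1/N)$ add up to at most
$d/2000$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:epoch}
At most a tenth of the inputs are easy.
\end{lemma}

We will show that, for an easy input, the product of $N$ well-spread answers is
correlated with a function that has a short description. Few inputs have this
property. The description can list only a small part of the changed cells, so the
difficulty is to account for the changed cells that it omits.

\subsection{Batches of queries}

A \emph{batch} $\bq$ consists of one point from each of the $N$ \emph{strips}, which
are the boxes with $|\alpha|=d$ and $\beta$ empty. Put
$\chi_\bq=\prod_{q\in\bq}\chi_q$. Let $\mu$ be the uniform distribution on batches.

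We define a second distribution $\nu$. For each of the $dN/B$ pairs $(\alpha,\beta)$
with $|\alpha|+|\beta|=d-1$, choose an independent random permutation
$\pi_{\alpha,\beta}$ of the digits. The point of strip $a_1\cdots a_d$ gets a second
coordinate beginning with $c_1\cdots c_d$, where
\[ c_k=\pi_{a_1\cdots a_{d-k},\;c_1\cdots c_{k-1}}(a_{d-k+1}). \]
All remaining digits are uniform and independent. Different values of $k$ use
different permutations, so each point is uniform in its strip.

By induction on $k$, each box with $|\alpha|=d-k$ and $|\beta|=k$ contains exactly one
point. Hence the boxes of $E_d$ that meet the batch are those of the form
$(\alpha a,\beta\,\pi_{\alpha,\beta}(a))$, and each contains one point. In particular
the batch determines the permutations. Since $B^B/B!\le\eu^B$, it follows that
\begin{equation}\label{eq:density}
\nu(\bq)\le\eu^{dN}\mu(\bq)\quad\text{for every batch }\bq.
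\end{equation}

\begin{lemma}\label{lem:corr}
Let $f$ map batches to $[-1,1]$. The fraction of inputs $x$ with
$\E_{\bq\sim\nu}[f(\bq)\chi_\bq(x)]\ge B^{-dN/50}$ is at most $2^{-2\theta^{15}N}$.
\end{lemma}

\begin{proof}
Let $r=\theta^{15}$. Expand the $2r$-th power of the correlation and average over $x$.
The result is at most the probability that $2r$ independent batches meet every box of
$E_d$ an even number of times. This requires, for every $(\alpha,\beta)$ and $a$, that
the $2r$ values of $\pi_{\alpha,\beta}(a)$ can be matched into equal pairs.

For one pair $(\alpha,\beta)$, with random functions in place of permutations, the
probability is at most $((2r)^r/B^r)^B$. Passing to permutations multiplies this bound
by at most $\eu^{2rB}$. So the moment is at most $(2\eu^2r/B)^{rdN}\le B^{-rdN/5}$. By
Markov's inequality, the fraction is at most $B^{-rdN/5+rdN/25}\le2^{-2rN}$.
\end{proof}

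\subsection{Heavy and light probes}

Fix an easy input $x$ and its memory $\New$. Let $P$ be the set of cells of popularity
at least $1/N$, so $|P|\le\theta N$. The \emph{default} content of a cell is its
content in $\New$ if it belongs to $P$, and its content in $\Old$ otherwise. Let $C$ be
the set of cells whose content in $\New$ is not the default. Then $C\cap P=\emptyset$
and $|C|\le\theta^4BN=\theta^{24}N$.

A \emph{sample} is a tuple $A=(A_1,\ldots,A_\theta)$ of subsets of $C$, each of size at
most $N$. Its size is $\sum_k|A_k|$. We will repeatedly use that a set of at most $m$
elements has at most $(\eu m/i)^i$ subsets of size at most $i$, for $1\le i\le m$. In
particular, the number of samples of size at most $2J$ is at most
\begin{equation}\label{eq:samples}
\bigl(\eu\,\theta^5BN/(2J)\bigr)^{2J}\le B^{3J}.
\end{equation}

\begin{definition}
For a sample $A$ we define \emph{traces}, their \emph{types} $(k,j)$, and sets of cells
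$H_{k,j}$, by induction on $k$. A trace is a query together with a path from the root
of its tree, on which some probes are \emph{marked}. Its \emph{continuation} is the
sequence of probes that follows if all further probes receive default contents.
\begin{enumerate}
\item The traces of type $(0,0)$ are the $M^2$ empty paths.
\item $H_{k,j}$ is the set of cells that occur in the continuations of more than a
fraction $1/(NB^4)$ of the traces of type $(k,j)$. It is empty if there are no such
traces.
\item A trace of type $(k,j)$ is extended by following its continuation up to any probe
to a cell $z\in A_{k+1}$, marking that probe, and answering it either with the default
content or with that of $\New$. If $z\in H_{k,j}$, the mark is \emph{heavy} and the new
type is $(k+1,j)$. Otherwise the mark is \emph{light} and the new type is $(k+1,j+1)$.
\end{enumerate}
\end{definition}

Thus $k$ counts the marks and $j$ the light marks. Given the defaults, $H_{k,j}$ is
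determined by $A_1,\ldots,A_k$ and their contents in $\New$; no other knowledge of $C$
is needed. A continuation has at most $\theta$ probes, so $|H_{k,j}|\le\theta NB^4$. The
union $H(A)$ of all these sets has at most $\theta^3NB^4$ cells.

One small set contains almost all the changed cells that can be heavy, whatever the
sample.

\begin{lemma}\label{lem:container}
There is a union $W$ of at most $\theta^{11}$ sets of the form $H(A)$ such that
$|(C\cap H(A))\setminus W|\le\theta^{13}N$ for every sample $A$. Moreover,
$|W\cup C|\le NB^5$.
\end{lemma}

\begin{proof}
Start with $W=\emptyset$. While some sample $A$ violates the condition, add $H(A)$ to
$W$. Each iteration covers more than $\theta^{13}N$ new cells of $C$, so there are at
most $\theta^{11}$ iterations. Finally,
$|W\cup C|\le\theta^{14}NB^4+\theta^4BN\le NB^5$.
\end{proof}

Light marks, on the other hand, are rare. Let $Y_A(q)$ be the sum of
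$B^{4j}(8\theta)^{-k}$ over the traces of $q$, where $(k,j)$ is the type of the trace.

\begin{lemma}\label{lem:light}
For every sample $A$, we have $\E_{\bq\sim\mu}\prod_{q\in\bq}Y_A(q)\le2^N$.
\end{lemma}

\begin{proof}
Let $m_{k,j}$ be the number of traces of type $(k,j)$ divided by $M^2$. A trace has at
most $2\theta$ heavy extensions. Each of the at most $N$ cells of $A_{k+1}$ can be a
light mark for at most a fraction $1/(NB^4)$ of the traces of a given type. Therefore
\[ m_{k+1,j}\le2\theta\,m_{k,j}+2B^{-4}m_{k,j-1}. \]
By induction, $\sum_jB^{4j}m_{k,j}\le(2\theta+2)^k\le(4\theta)^k$. So the average of
$Y_A$ over all queries is at most 2. The expectation in the statement is the product of
the averages of $Y_A$ over the $N$ strips. By the inequality of arithmetic and geometric
means, it is at most $2^N$.
\end{proof}

\subsection{Cancelling the wrong simulations}

A \emph{run} is a root-to-leaf path of a decision tree, and the \emph{true} run is the
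one followed on $\New$. A \emph{marking} of a batch chooses a run for each of its queries
and marks some probes to cells of $C$. Unmarked probes must receive the default content.
A marked probe receives either the default content or that of $\New$. The \emph{sign} of
the marking is $-1$ raised to the number of marked probes that receive the default.

A marking has its own sample: $A_k$ is the set of cells at which some run has its $k$-th
mark. Every prefix of a run that ends at a mark is a trace for this sample. Thus every
mark is heavy or light. A probe has \emph{state} $(k,j)$ if it is preceded in its run by
$k$ marks, $j$ of them light. The marking is \emph{valid} if every probe with state
$(k,j)$ to a cell of $C\cap H_{k,j}$ is marked and receives the content of $\New$.

\begin{lemma}\label{lem:identity}
Fix a batch, and let $\varphi$ be any real function of its tuple of runs, regardless of
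marks. The sum of $\mathrm{sign}\cdot\varphi$ over the valid markings equals the value of
$\varphi$ on the true runs.
\end{lemma}

\begin{proof}
Define a \emph{$k$-marking} like a valid marking, except that each run has at most $k$
marks, and all probes after its $k$-th mark receive the content of $\New$ and are subject
to no condition. The only $0$-marking consists of the true runs, and the
$\theta$-markings are the valid markings. We show that the signed sums for $k$ and $k+1$
agree.

Each $(k+1)$-marking comes from a unique $k$-marking, by replacing the parts of the runs
after their $k$-th marks. Fix the $k$-marking. This fixes all the sets $H_{k,j}$, so the
replacements for different queries can be chosen independently.

Consider a run with $k$ marks, $j$ of them light. Let $z_1,\ldots,z_r$ be the
continuation of its trace of type $(k,j)$. Let $\rho_a$ be the run that extends this
trace by giving default contents to $z_1,\ldots,z_a$ and contents of $\New$ afterwards.
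The current run is $\rho_0$. Let $i$ be the first index with $z_i\in C\cap H_{k,j}$, or
$r+1$ if there is none. The allowed replacements are the following.
\begin{itemize}
\item Place a heavy mark on $z_i$, or no mark if $i=r+1$. This gives $\rho_{i-1}$ with
sign $+$.
\item Place a light mark on some $z_a\in C$ with $a<i$. Depending on the answer, this
gives $\rho_{a-1}$ with sign $+$ or $\rho_a$ with sign $-$.
\end{itemize}
If $z_a\notin C$ then $\rho_{a-1}=\rho_a$. So, as a formal sum of runs, the replacements
add up to
\[ \rho_{i-1}+\sum_{1\le a<i}(\rho_{a-1}-\rho_a)=\rho_0. \]
Taking the product over the queries proves the claim.
\end{proof}

We can cut this sum short. Call a batch \emph{exceptional} if it has a marking with at
most $J$ heavy marks and more than $J$ light marks.

\begin{lemma}\label{lem:exceptional}
A batch drawn from $\nu$ is exceptional with probability at most $\theta^{-10J}$.
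\end{lemma}

\begin{proof}
Take such a marking. List the first marks of all the runs, then the second marks, and so
on. Keep the shortest prefix of this list with $J$ light marks, and let $A$ be the sample
of the marks kept. It has size at most $2J$. Whether a $k$-th mark is light depends only
on marks of smaller index, so every kept mark is classified in the same way under $A$.

Each query of the batch thus has a trace for $A$, and these traces have at most $2J$
marks in total, of which $J$ are light. Hence
$\prod_{q\in\bq}Y_A(q)\ge B^{4J}(8\theta)^{-2J}$. We apply Lemma~\ref{lem:light} and
Markov's inequality to each $A$, and then (\ref{eq:samples}) and~(\ref{eq:density}). The
probability is at most
\[ \eu^{dN}\,B^{3J}\,2^N(8\theta)^{2J}B^{-4J}
   \le\bigl(128\,\eu^{500}\theta^2/B\bigr)^J\le\theta^{-10J}.\qedhere \]
\end{proof}

\subsection{A short description}

We can now prove Lemma~\ref{lem:epoch}. The \emph{weight} of a tuple of runs is the
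number of its probes that go to $W\setminus P$ or receive a nondefault content. Let
$\varphi$ be the product of the outputs of the runs if the weight is at most $J$, and 0
otherwise.

On true runs the weight counts the probes to $(W\cup C)\setminus P$. This set has at most
$NB^5$ cells, so those of popularity less than $1/(NB^5)$ have total popularity at most
1. The others have total popularity at most $d/2000$, because $x$ is easy. The expected
true weight of a batch from $\nu$ is therefore at most $N(1+d/2000)\le J/2$. Hence
$\varphi$ on the true runs equals $\chi_\bq(x)$ with probability at least $1/2$, and is 0
otherwise.

Let $G(\bq)$ be the sum of $\mathrm{sign}\cdot\varphi$ over the valid markings of $\bq$
with weight at most $J$ and at most $J$ light marks. In a valid marking every heavy mark
contributes to the weight. This has two consequences. First, if $\bq$ is not exceptional,
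no nonzero term of Lemma~\ref{lem:identity} has been dropped. Second, every term of $G$
has at most $2J$ marks. A marking of a given batch is determined by the positions of its
marks and one bit for each. So $G(\bq)$ has at most
$(2\eu\theta N/(2J))^{2J}\le(3\theta)^{2J}$ terms. By Lemma~\ref{lem:exceptional},
\[ \E_{\bq\sim\nu}[G(\bq)\chi_\bq(x)]
   \ge\tfrac12-\theta^{-10J}\bigl(1+(3\theta)^{2J}\bigr)\ge\tfrac14 . \]

Write $G=\sum_{A,R}G_{A,R}$, where $G_{A,R}$ collects the markings whose sample is $A$
and whose set of probed cells in $W\setminus P$ is $R$. There are at most $B^{3J}$
choices of $A$. Since $|R|\le J$, there are at most $(\eu NB^5/J)^J\le B^{6J}$ choices of
$R$. So for some pair, the function $f=G_{A,R}/(3\theta)^{2J}$ takes values in $[-1,1]$
and satisfies
\[ \E_{\bq\sim\nu}[f(\bq)\chi_\bq(x)]
   \ge\frac{B^{-9J}}{4(3\theta)^{2J}}\ge B^{-10J}=B^{-dN/50}. \]

Given $\Old$ and the trees, $f$ is determined by the addresses and the contents in $\New$
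of the following lists of cells:
\begin{enumerate}
\item $P$, which determines the defaults (at most $\theta N$ cells);
\item the samples that define $W$ (at most $\theta^{12}N$ cells);
\item $A$, which determines the sets $H_{k,j}$, and $R$ (at most $2\theta N$ cells);
\item $(C\cap H(A))\setminus W$ (at most $\theta^{13}N$ cells, by
Lemma~\ref{lem:container}).
\end{enumerate}
Indeed, the first three items let us enumerate the markings of any batch with sample $A$
and set $R$, with their signs, weights, outputs and light marks. To test validity we must
decide whether a probed cell $z\in H(A)$ belongs to $C$. If $z\in P$, it does not. If
$z\in W\setminus P$, then $z\in R$ and we know its content. If $z\notin W$, item~4 gives
the answer.

With separators, these lists fit in $\theta^{15}N$ bits. So at most $2^{\theta^{15}N}$
functions $f$ arise from all the easy inputs together. By Lemma~\ref{lem:corr}, the
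fraction of easy inputs is at most $2^{-\theta^{15}N}$. This proves
Lemma~\ref{lem:epoch}.

\subsection{The final result}\label{sec:final}

We now prove Theorem~\ref{th:lower}. We may assume that $t_q\le\log^2n$. Let $\theta$ be
the least power of two that is at least $(wt_u)^4$. Let $\Delta$ be the largest multiple
of 1000 with $M=B^\Delta\le n^{1/4}$. If $\Delta<4000$, the theorem only claims
$t_q=\Omega(1)$. Otherwise $\Delta=\Theta(\log n/\log(wt_u))$, and
Lemma~\ref{lem:reduction} gives a parity scheme with query cost
$\tau=\lceil256t_q\rceil$. We suppose that $\tau\le10^{-9}\Delta^2$ and derive a
contradiction.

First we bound the depth of the trees. Take $\lceil\log(10M^2)\rceil$ independent copies
of the scheme, on disjoint addresses. A query tries them in turn, abandons each after
$2\tau$ probes, and answers arbitrarily if all attempts fail. Each attempt succeeds with
probability at least $1/2$. So, for any nonempty history, each query makes at most
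$4\tau$ expected probes, and all $M^2$ answers are right with probability at least $9/10$.
The depth is $\Order(\log^3n)$, the change cost is $\Order(t_u\log n)$, and an address
with its content takes $\Order(w)$ bits. All three quantities are at most $\theta$.

Next we choose a random history of $M^2$ rounds. Let $\mathcal D$ be the set of the
$\Delta/1000$ multiples of 500 in $(\Delta/2,\Delta]$. For each $d\in\mathcal D$ we keep a
vector $x^d\in\{0,1\}^{E_d}$, initially zero. In each round, for each $d$, we visit the
next $\sqrt M/\theta$ boxes of $E_d$ in a fixed cyclic order. For each of them we toss a
fair coin to decide whether to flip its variable.

To flip the variable of a box $[a,a')\times[c,c')$, we flip the bits at those points of
$\{a,a'\}\times\{c,c'\}$ that lie in the grid. This changes exactly the answers of the
queries in the box. A round flips at most $4|\mathcal D|\sqrt M/\theta\le\sqrt M$ bits.
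The answer to $q$, written as a sign, is $\prod_{d\in\mathcal D}\chi_q(x^d)$.

Choose $d\in\mathcal D$ and a round $i\in(M^2/2,M^2]$ uniformly at random, and let
$N=B^d$. The last $L=d\theta BN/\sqrt M\le M^2/2$ rounds up to $i$ visit each box of $E_d$
exactly once. Let $\Old$ and $\New$ be the memories after rounds $i-L$ and $i$. Each of
the following events has probability at least $9/10$.

\begin{enumerate}
\item All the queries are answered correctly on $\New$.

\item $\New$ and $\Old$ differ in at most $\theta^4BN$ cells. A given round is among
those $L$ with probability at most $2L/M^2$. So the expected number of differences is at
most $2L\theta\sqrt M\le2\theta^3BN$, and Markov's inequality applies.

\item The popularities in $\New$ that lie in $[B^{-d-5},B^{-d})$ add up to at most
$d/2000$. These ranges are disjoint for different $d\in\mathcal D$, and $\New$ does not
depend on $d$. So the expected sum is at most $4\tau/|\mathcal D|\le4\cdot10^{-6}\Delta$,
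which is less than a tenth of $\Delta/4000$.
\end{enumerate}

All three hold with probability at least $7/10$. We can fix $d$, $i$, the seed, and all
the coins except those tossed for $E_d$ in the last $L$ rounds, so that this remains true.
Then $\Old$ and the trees are fixed. So are the other vectors $x^{d'}$ at round $i$, and
we multiply the outputs of each tree by their contribution to its answer. The remaining
coins are in bijection with the value of $x^d$ at round $i$. Thus at least $7/10$ of the
inputs are easy, contradicting Lemma~\ref{lem:epoch}. Hence $t_q=\Omega(\Delta^2)$, which
is Theorem~\ref{th:lower}.

\section{Concluding remarks}\label{sec:conclusion}

Seen from one threshold, a priority queue is a parenthesis sequence, and a range min-max
tree handles its retroactive version. The trees of all thresholds can be stored together
and searched one digit of the key at a time. The resulting query time is the product of
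the heights of two trees, one over times and one over keys. Theorem~\ref{th:lower} shows
that this product cannot be avoided with polylogarithmic updates.

Some questions remain. Our structure is randomized and uses more space than the
$\Order(n\log n)$ words of~\cite{DKLSY15}. For keys that can only be compared, it keeps
its query time but has slower updates than theirs. We do not know the smallest update
time compatible with optimal queries. Finally, our lower bound assumes that answers are
always correct, and we have not extended it to structures with bounded error.

\end{document}
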